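# Ramsey's Theorem and the Simpler Player: a Proof at the Second Level of Bounded Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the finite Ramsey theorem, with the usual bound $4^k$, in the bounded arithmetic theory $T^2_2(\alpha)$. The best previous proof needed $T^3_2(\alpha)$. Since no proof exists in $T^1_2(\alpha)$, this determines the theorem's level in the hierarchy. It follows that the Ramsey formulas have quasipolynomial $\mathrm{Res}(\log)$ refutations and that the Ramsey search problem reduces to CPLS. The main tool is a minimum principle, reminiscent of Aschieri's analysis of game interaction: the induction needed to refute a compression scheme depends only on the simpler of its encoder and its decoder.

## 1 Introduction

Anyone who has filled a suitcase knows that packing and unpacking are not equally hard. The packer tries an arrangement, regrets it and starts again. The unpacker takes things out as they come.

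In weak arithmetic, counting is done with suitcases. To bound the size of a set, one shows that otherwise all strings of length $m+1$ could be packed into strings of length $m$, and then proves this impossible. The last step uses induction on formulas that describe the packing, and their quantifier complexity is the price of the proof. But whose work are we paying for? If the unpacker is simple, must we still pay for the packer's regrets?

The answer turns out to decide how much induction Ramsey's theorem needs.

### 1.1 Ramsey's Theorem in Bounded Arithmetic

The theory $T^i_2(\alpha)$ has induction for predicates at level $i$ of the polynomial hierarchy, relative to an oracle $\alpha$. Let RAM say that every graph on $n$ vertices, given by $\alpha$, has a clique or an independent set of size $\lfloor\frac12\log n\rfloor$.

Pudlák [23] proved RAM in bounded arithmetic. Chiari and Krajíček [6] showed that $T^1_2(\alpha)$ does not prove it. Jeřábek [11] lowered the upper bound to $T^3_2(\alpha)$, by a proof in his theory of approximate counting, now called $\mathrm{APC}_2$. One level was left undecided:

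> *Does $T^2_2(\alpha)$ prove Ramsey's theorem?*

RAM has long been a natural candidate for a combinatorial statement beyond that level; see [4, 6, 16]. In propositional terms, the question is whether the Ramsey formulas have short refutations in $\mathrm{Res}(\log)$. They require exponential size in tree-like $\mathrm{Res}(\log)$ [16] and in resolution [24].

In terms of search problems, the question is whether RAMSEY reduces to coloured polynomial local search, CPLS [17]. Kołodziejczyk and Thapen [12] place the weak pigeonhole and ordering problems below CPLS. They place RAMSEY only below their class APPROX, and hence at the third level. For more recent work on approximate counting see [14, 26]. We know of no earlier proof of RAM in $T^2_2(\alpha)$.

### 1.2 Aschieri's Minimum Principle

In Coquand's game semantics [7], a cut is a debate between two strategies that may retract their moves. Aschieri [1] bounded the length of such a debate by a tower of exponentials whose height depends on the *minimum* of the two backtracking levels. His proof makes an induction on the simpler player and places no restriction on the level of the other.

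A similar asymmetry appears in the debate between an encoder and a decoder. A $\mathrm{P}^{\mathrm{NP}}$ procedure can be seen as backtracking: it assumes that a witness does not exist, and retracts when one appears. Jeřábek's counting uses such procedures. A total NP relation is simpler, since it accepts any witness it is given and never withdraws it.

**Working principle.** *Arrange a counting argument so that one player never retracts, and let the induction speak only about that player.*

Our minimum principle resembles Aschieri's, but our levels are quantifier levels, and we bound induction rather than the length of plays.

### 1.3 Results

Let an encoder be defined by a $\Sigma_a$ formula and a decoder by a $\Sigma_b$ formula. Both are total and may be multivalued. We show that
$$T_2^{\min(a,b)+1}(\alpha)$$
proves that they do not compress (Theorem 5). The case of a simple encoder is known [10, 19]. The new case is that of a simple *multivalued* decoder. From it we derive our main result.

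**Main Theorem.** *$T^2_2(\alpha)$ proves that every graph on $4^{k-1}$ vertices has a clique or an independent set of size $k$. Consequently, the Ramsey formulas on $n$ vertices have $\mathrm{Res}(\log)$ refutations of size $2^{(\log n)^{O(1)}}$, and RAMSEY reduces to CPLS.*

The proof also covers many colours, and a weak form of the Long Choice principle of Pasarkar, Papadimitriou and Yannakakis [22].

### 1.4 Earlier Techniques

Diagonalizing against a tree of compressions goes back to Paris, Wilkie and Woods [21]; see also Korten [13]. Chen, Hirahara and Ren [5] store a computation history in such a tree, for a different purpose. Covering by shifts is Lautemann's idea [18], and certifying size by a surjective hash is that of Goldwasser and Sipser [9]. Repeated halving is standard in discrepancy theory, and our hash functions use the Nisan–Wigderson design [20].

### 1.5 Content of the Paper

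Section §2 recalls the theories and Section §3 outlines the argument. Section §4 proves the minimum principle. Section §5 derives a union bound for NP events, which Section §6 turns into a sampling lemma. Section §7 proves Ramsey's theorem.

## 2 Bounded Arithmetic

We use the language of PV, with a symbol for every polynomial-time function with oracle $\alpha$. From now on we omit $\alpha$ from the notation. All formulas may contain parameters.

**Definition 1 (Formulas, Theories).**

- A **PV formula** is a quantifier-free formula. A $\Sigma_i$ or $\Pi_i$ formula has $i$ alternating blocks of bounded quantifiers, beginning with $\exists$ or $\forall$ respectively, followed by a PV formula.
- A number is **small** if it is the length of some number. Small numbers are closed under sums and products. Strings and lists always have small length.
- $T^i_2$ is PV with induction for $\Sigma_i$ formulas. $S^i_2$ is PV with **length induction**, that is, induction up to small numbers, for $\Sigma_i$ formulas.
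- For a set $A$ and a small $M$, the notation $|A|\le M$ means that there is no list of $M+1$ distinct members of $A$. When $A$ is $\Sigma_1$, this is a $\Pi_1$ statement.

**Definition 2 (Ramsey Formulas).** Let $k=\lfloor\frac12\log n\rfloor$. The CNF $\mathrm{RAM}_n$ has a variable $x_{uv}$ for each pair of vertices. For each set $K$ of $k$ vertices it has the two clauses $\bigvee_{\{u,v\}\subseteq K}x_{uv}$ and $\bigvee_{\{u,v\}\subseteq K}\neg x_{uv}$. The system $\mathrm{Res}(\log)$ extends resolution to disjunctions of conjunctions of polylogarithmic width.

We rely on three published facts, for $i\ge1$.

**(A)** $S^i_2$ proves length induction for $\Pi_i$ formulas. It proves that $\Sigma_i$ and $\Pi_i$ are closed under quantification over small ranges. It also proves that a $\Sigma_i$ set with at most $M$ members, $M$ small, can be listed [2, 15].

**(B)** Every universal closure of a $\Sigma_{i+1}$ formula provable in $S^{i+1}_2$ is provable in $T^i_2$ [3].

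**(C)** Every NP search problem provably total in $T^2_2$ reduces to CPLS [17]. If $T^2_2$ proves that a polynomial-time described family of CNFs of polylogarithmic width is unsatisfiable, then the family has quasipolynomial $\mathrm{Res}(\log)$ refutations [16, 25].

By (B), it suffices to prove our main results in $S^3_2$. We argue informally inside the theory and give the complexity of every induction formula. We freely use elementary facts whose usual proofs are available in PV: counting in lists, the binomial theorem for small exponents, Bertrand's postulate for small numbers, and the bound on the number of roots of a polynomial over a small prime field.

## 3 Ideas of the Proof

### 3.1 Back to Erdős and Szekeres

The classical proof [8] picks a pivot vertex, splits the other vertices by their adjacency to it, and continues in both parts. If there is no large homogeneous set, the resulting tree is shallow and there are few vertices.

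To make this a compression, one codes a vertex by its path in the tree. The encoder and the decoder must then agree on the pivots, for instance by always taking the least available vertex. Being least is a universal condition. So both players backtrack, and the minimum principle gains nothing.

### 3.2 The Sampling Technique

We do not code vertices. Instead, we repeatedly discard half of them, keeping a sample that meets every set at a given height of the tree in few points. Going up one level at most doubles the bound, apart from the pivot. Halving the sample brings it back down. At the root, the sample turns out to have more points than the bound allows.

The invariant speaks about all choices of pivots at once, so nobody has to agree on them.

### 3.3 Obstacles

The **first obstacle** is that a multivalued decoder defines no function against which to diagonalize. In Section §4 we overcome this by storing, with each diagonal bit, the computation that justifies it.

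The **second obstacle** is that one halving must work for exponentially many sets. The usual encoding proof of this union bound makes the decoder list a set *completely*, which is again a universal condition. In Section §5 we first narrow down to a single set, using a decoder that never retracts. That one set can then be listed and treated as a parameter.

The **third obstacle** is that this narrowing is wasteful, while the bound $4^k$ allows only a constant total loss. In Section §6 the waste is absorbed by a failure probability, and never affects the size estimates.

## 4 Compression Schemes and the Min Theorem

In this section we show that a simple decoder defeats an encoder of any complexity.

**Definition 3 (Decoders, Compression Schemes).** Let $m<m'$ be small.

- A **decoder** is a relation $D\subseteq\{0,1\}^m\times\{0,1\}^{m'}$ such that every $c\in\{0,1\}^m$ has a **value**, that is, some $y$ with $D(c,y)$.
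- The code $c$ **pins** $y$ if every value of $c$ equals $y$.
- A **compression scheme** consists of a decoder $D$, with $m'=m+1$, and a relation $E$, the **encoder**. Every $y\in\{0,1\}^{m+1}$ must have some $c$ with $E(y,c)$, and every such $c$ must pin $y$.

Codes that the encoder does not use may have many values.

**Proposition 4 (Simple Decoders).** *Let $i\ge1$ and let $D$ be $\Sigma_i$. Then $S^{i+2}_2$, and hence $T^{i+1}_2$, proves: if $D$ is a decoder, some $y\in\{0,1\}^{m'}$ is pinned by no code.*

*Proof.* The statement is $\Sigma_{i+2}$, so by (B) we may work in $S^{i+2}_2$. Suppose that every string is pinned. By truncating values we may assume $m'=m+1$. Write $D(c,y)$ as $\exists w\,R(c,y,w)$, where $R$ is $\Pi_{i-1}$ and $w$ has a fixed small length.

An *$\ell$-run* from $c_0\in\{0,1\}^m$ is a list of triples $(b_j,c_j,w_j)$, for $1\le j\le\ell$, where $b_j$ is a bit, $c_j\in\{0,1\}^m$, and $R(c_{j-1},b_jc_j,w_j)$ holds. Its *output* is $b_1\ldots b_\ell$. Being a run is a $\Pi_{i-1}$ property. We have two facts.

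1. *Every run, including the empty one, extends to any greater small length.* This follows by $\Sigma_i$ length induction, since every code has a value.
2. *For every string $u$ there is a code $c$ such that all $|u|$-runs from $c$ output $u$.* Use $\Sigma_{i+1}$ length induction on the suffixes of $u$. If $c'$ works for $u'$, then any code that pins $bc'$ works for $bu'$.

Now we build a tree. The output of a $2m$-run consists of two codes, its halves $0$ and $1$. A *descent* from $c$ along a string $z$ is a list of $|z|$ runs of length $2m$. The first starts from $c$. The $j$-th bit of $z$ selects a half of the $j$-th output, and the next run starts from that half. The *endpoint* is the last half selected, or $c$ if $z$ is empty. Descents exist by fact 1 and $\Sigma_i$ length induction.

For $z\in\{0,1\}^m$, a *self-reading* of $z$ is a descent from $z$ along $z$, followed by a $1$-run from its endpoint. The output of that last run is the *bit* of the self-reading. Self-readings can be written as strings of one fixed small length, which we call $L-1$. A *rebuttal* of $z$ is a string $b\rho\in\{0,1\}^L$ such that $\rho$ is a self-reading of $z$ with bit $1-b$. Every $z$ has a rebuttal, and being a rebuttal is a $\Pi_{i-1}$ property.

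Let $h\le m$ and $u\in\{0,1\}^{m-h}$. Call a code $c$ *good at $u$* if the following holds for all $z\in\{0,1\}^h$:

> Any two $L$-runs that start at endpoints of descents from $c$ along $z$ have the same output, and this output is a rebuttal of $uz$.

Goodness is a $\Pi_i$ property. We claim that every $u\in\{0,1\}^{m-h}$ has a good code, and we prove it by $\Pi_{i+2}$ length induction on $h$.

For $h=0$, choose a rebuttal of $u$ and apply fact 2 to it. For the step, let $c_0$ and $c_1$ be good at $u0$ and $u1$. By fact 2 there is a code $c$ all of whose $2m$-runs output $c_0c_1$. Every descent from $c$ along $bz$ continues as a descent from $c_b$ along $z$. So $c$ is good at $u$.

Finally, let $c$ be good at the empty string. Take a descent from $c$ along $c$, and an $L$-run from its endpoint. The output is a rebuttal $b\rho$ of $c$. Thus $\rho$ consists of another descent from $c$ along $c$ and a $1$-run with output $1-b$. By fact 1, extend this $1$-run to an $L$-run. We now have two outputs, one beginning with $b$ and one with $1-b$. This contradicts goodness. ∎

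Storing $\rho$ is what saves a quantifier. If a leaf held only $b$, goodness would have to assert that a suitable self-reading exists, and would be $\Pi_{i+1}$.

**Theorem 5 (Min Theorem).** *Let $E$ be $\Sigma_a$ and $D$ be $\Sigma_b$, with $a,b\ge1$. Then $T_2^{\min(a,b)+1}$ proves that $E$ and $D$ do not form a compression scheme.*

*Proof.* If $b\le a$, apply Proposition 4. Suppose $a<b$. Every code has a value, so no code pins two strings. Hence $E$ is a total injective $\Sigma_a$ relation from $\{0,1\}^{m+1}$ to $\{0,1\}^m$. The known multifunction weak pigeonhole principle says that $T^{a+1}_2$ refutes this [10, 19]. ∎

In what follows we use only Proposition 4 with $i=1$.

## 5 The Folding Operation

In this section we prove a union bound for exponentially many NP events. We measure a set by the largest cube onto which we can map it, using maps of the following kind.

**Definition 6 (Folding).** Let $2^\tau$ be small and $e\ge1$. Let $s$ assign a string $s_l\in\{0,1\}^e$ to each $l\in\{0,1\}^\tau$. The **fold** $F_s:\{0,1\}^{\tau+e}\to\{0,1\}^e$ is
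$$F_s(lu)=u\oplus s_l.$$

**Lemma 7 (Folding a Cover).** *$S^3_2$ proves the following. Let $2^\tau>2e$, and let $Y_0,Y_1$ be $\Sigma_1$ sets whose union is $\{0,1\}^{\tau+e}$. Then there are $s$ and a bit $b$ with $F_s(Y_b)=\{0,1\}^e$.*

*Proof.* Put $t=2^\tau$. A *code* is a tuple $(j_0,j_1,(u_l)_l)$ of $t+2$ strings of length $e$. A *message* is a pair $(s,p)$, where $p$ assigns a bit $p_l$ to each $l$. Codes have length $te+2e$. Messages have length $te+t$, which is greater.

Let $(s,p)$ be a value of the code $(j_0,j_1,(u_l)_l)$ if, for every $l$,
$$lu_l\in Y_{1-p_l}\qquad\text{and}\qquad s_l=u_l\oplus j_{p_l}.$$
By (A), this is a $\Sigma_1$ relation. Since $Y_0$ and $Y_1$ cover the cube, $\Sigma_1$ length induction lets us choose all the bits $p_l$. So every code has a value.

Suppose that the lemma fails, and take any message $(s,p)$. Choose $j_0\notin F_s(Y_0)$ and $j_1\notin F_s(Y_1)$, and put $u_l=s_l\oplus j_{p_l}$. Then $F_s(lu_l)=j_{p_l}$, so $lu_l\notin Y_{p_l}$.

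Let $(s',p')$ be any value of this code. Since $lu_l\in Y_{1-p'_l}$, we must have $p'_l=p_l$. It follows that $s'_l=s_l$. Thus every message is pinned, contrary to Proposition 4. ∎

Here the two players really differ. The encoder has to find points missed by NP sets. The decoder only needs one witness for each $l$, and any witness will do.

**Proposition 8 (Union Bound).** *Let $G$ be a PV function with values in $\{0,1\}^N$. Then $S^3_2$ proves the following. Suppose that $2^\tau$ is small, $2^\tau>2N$ and $\tau\ell<g\le N$. Let $B_\sigma\subseteq\{0,1\}^N$, for $\sigma\in\{0,1\}^\ell$, be a $\Sigma_1$ family. Assume that for each $\sigma$ there is an $a$ with*
$$B_\sigma\subseteq\{G(a,c): c\in\{0,1\}^{N-g}\}.$$
*Then some $x\in\{0,1\}^N$ belongs to no $B_\sigma$.*

*Proof.* Suppose that the $B_\sigma$ cover $\{0,1\}^N$. We prove the following statement for $j\le\ell$.

> There are $u\in\{0,1\}^j$ and a list of $j$ folds, with composition $H:\{0,1\}^N\to\{0,1\}^{N-\tau j}$, such that every $z\in\{0,1\}^{N-\tau j}$ equals $H(x)$ for some $x\in B_\sigma$ and some $\sigma$ extending $u$.

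The list has small total length, and $H$ can be evaluated from it in polynomial time. So the statement is $\Sigma_3$, and we may use length induction.

For $j=0$ it is our supposition. Given $u$ and $H$ for some $j<\ell$, let
$$Y_b=\{H(x):x\in B_\sigma\text{ for some $\sigma$ extending }ub\}.$$
These are $\Sigma_1$ sets that cover $\{0,1\}^{N-\tau j}$. Lemma 7, with $e=N-\tau(j+1)\ge1$, supplies $s$ and $b$. Then $ub$ and $F_s\circ H$ satisfy the statement for $j+1$.

At $j=\ell$ we obtain a single $\sigma$ with $H(B_\sigma)=\{0,1\}^{N-\tau\ell}$. Take the parameter $a$ for this $\sigma$. The polynomial-time function $c\mapsto H(G(a,c))$ maps $\{0,1\}^{N-g}$ onto the larger cube $\{0,1\}^{N-\tau\ell}$. Its graph is a decoder for which every string is pinned, contrary to Proposition 4. ∎

The parameter $a$ is chosen once, after the induction is over. No decoder ever has to compute it.

## 6 The Halving Operation

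In this section we find one half of a cube that contains little more than half of each set in an exponentially large family.

Fix a small power of two $\kappa\ge128$, and put
$$q=4\kappa,\qquad g=\kappa^2,\qquad \Delta=qg=4\kappa^3,\qquad M_0=q^2g=16\kappa^4.$$
Choose a prime $P$ with $\kappa M_0<P\le2\kappa M_0$, and put $N=P^2$ and $\tau=12+10\log_2\kappa$. Then $2^\tau$ is small and $2^\tau>2N$. Moreover $\tau<\kappa$, so $\tau\ell<g\le N$ for every $\ell\le\kappa$.

**Definition 9 (Halving).** Let $1\le d\le\kappa$. Read $y\in\{0,1\}^d$ as the list of coefficients of a polynomial $\hat y$ over $\mathbb F_P$. A **seed** is a string $s\in\{0,1\}^N$, indexed by $\mathbb F_P\times\mathbb F_P$. Define
$$f_s(y)=\bigoplus_{a\in\mathbb F_P}s_{a,\hat y(a)}.$$
The **half** chosen by $s$ is the image of the injection $y\mapsto f_s(y)\,y$ from $\{0,1\}^d$ to $\{0,1\}^{d+1}$.

We first check, by explicit encodings, that the values of $f_s$ behave like independent bits.

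**Lemma 10 (Independence and Tails).** *PV proves the following, for $k\le M_0$.*

1. *Given distinct $y_1,\ldots,y_k\in\{0,1\}^d$, one can compute $k$ positions such that every seed $s$ is computable from its other $N-k$ bits together with $f_s(y_1),\ldots,f_s(y_k)$.*
2. *Call $w\in\{0,1\}^k$ **heavy** if it has more than $k/2+\Delta$ ones. If heavy strings exist, then $k\ge g$ and a polynomial-time function maps $\{0,1\}^{k-g}$ onto them.*

*Proof.* 1. Two distinct polynomials $\hat y_i,\hat y_j$ agree at fewer than $\kappa$ points. Since $\kappa M_0<P$, for each $i$ there is a point $a_i$ at which $\hat y_i$ differs from all the other $\hat y_j$. The position $(a_i,\hat y_i(a_i))$ occurs in the sum defining $f_s(y_i)$, and in none of the other sums. So these $k$ positions are distinct, and each missing bit is recovered from its own sum.

2. If a heavy string exists, then $k>2\Delta\ge g$. Let $W=\sum_{v>k/2+\Delta}\binom kv$. Pascal's recursion ranks and unranks the heavy strings by the numbers below $W$, in polynomial time. It remains to show that $W\le2^{k-g}$.

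For $q\ge2$ we have $(1-q^{-2})^{q^2}\ge\frac14$ and $(1+2/q)^q\ge4$. Since $k\le q^2g$ and $\Delta=qg$, every $v>k/2+\Delta$ satisfies
$$(q+1)^v(q-1)^{k-v}\ \ge\ q^k\,(1-q^{-2})^{k/2}\,(1+2/q)^{\Delta}\ \ge\ q^k\,2^{-g}\,4^{g}\ =\ q^k2^g.$$
After squaring and clearing denominators, these are inequalities between integers of small length. The binomial theorem now gives $Wq^k2^g\le(2q)^k$. ∎

**Proposition 11 (Simultaneous Halving).** *$S^3_2$ proves the following. Let $\ell\le\kappa$, $1\le d\le\kappa$ and $M\le M_0$. Let $A_\sigma\subseteq\{0,1\}^{d+1}$, for $\sigma\in\{0,1\}^\ell$, be a $\Sigma_1$ family with $|A_\sigma|\le M$ for all $\sigma$. Then there is a seed $s$ such that, for all $\sigma$,*
$$|\{y:f_s(y)\,y\in A_\sigma\}|\le\lfloor M/2\rfloor+\Delta.$$

*Proof.* Let $B_\sigma$ be the set of seeds for which the inequality fails at $\sigma$. A failure is witnessed by a list, so this is a $\Sigma_1$ family. We verify the hypothesis of Proposition 8.

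Fix $\sigma$. By (A), there is a complete list $a$ of $A_\sigma$. Let $z$ be the number of strings $y$ for which both $0y$ and $1y$ lie in $A_\sigma$. Let $b_1y_1,\ldots,b_ky_k$ be the remaining members of $A_\sigma$. The $y_i$ are distinct, and $2z+k\le M$.

For a seed $s$, define $w\in\{0,1\}^k$ by setting $w_i=1$ exactly when $f_s(y_i)=b_i$. The half chosen by $s$ contains $z+\sum_iw_i$ members of $A_\sigma$. So if $s\in B_\sigma$, then
$$\sum_iw_i>M/2+\Delta-z\ge k/2+\Delta,$$
and $w$ is heavy.

By Lemma 10, we can recover $s$ from the list $a$, from $k-g$ bits describing $w$, and from $N-k$ bits of $s$. The recovery is a fixed PV function $G(a,c)$, with $c\in\{0,1\}^{N-g}$. Proposition 8 yields a seed outside all the $B_\sigma$. ∎

## 7 Upper Bounds for Ramsey's Theorem

In this section we prove our main results. We begin with the counting argument of Erdős and Szekeres in abstract form. The two children of a node are only required to exist, and no rule for choosing them is assumed.

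**Theorem 12 (Abstract Counting Theorem).** *Let $X_{i,\sigma}\subseteq\{0,1\}^{r+1}$, for $i\le r$ and $\sigma\in\{0,1\}^\ell$, be a family defined by a PV formula. Then $T^2_2$ proves the following. Assume that*

1. *$X_{0,\sigma}$ is empty for all $\sigma$;*
2. *for all $i<r$ and all $\sigma$, there are $\sigma_0,\sigma_1,v$ with $X_{i+1,\sigma}\subseteq X_{i,\sigma_0}\cup X_{i,\sigma_1}\cup\{v\}$.*

*Then no $X_{r,\sigma}$ is the whole of $\{0,1\}^{r+1}$.*

*Proof.* The assumptions are $\Pi_3$, so the statement is the universal closure of a $\Sigma_3$ formula. By (B), we may work in $S^3_2$.

Take a small power of two $\kappa\ge\max(128,r,\ell)$, with the parameters of Section §6. Put $T=\kappa\Delta=4\kappa^4$, and write $T=2^h$.

The lowest levels can be counted exactly. By $\Pi_1$ length induction,
$$|X_{i,\sigma}|\le2^i-1\qquad\text{for all $\sigma$ and all }i\le\min(r,h).$$
If $r\le h$, then $2^{r+1}$ is small and we are done. So assume $r>h$.

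Seeds $s_1,\ldots,s_j$ determine injections $e_j:\{0,1\}^{r+1-j}\to\{0,1\}^{r+1}$ by
$$e_0(y)=y,\qquad e_{j+1}(y)=e_j\big(f_{s_{j+1}}(y)\,y\big).$$
They can be evaluated from the seeds in polynomial time. Put $T_j=T-1+j\Delta$. For $j\le r$ we have $T_j\le2T-1$.

We prove the following statement for $j\le r-h$, by $\Sigma_2$ length induction.

> There are seeds $s_1,\ldots,s_j$ such that $|e_j^{-1}(X_{h+j,\sigma})|\le T_j$ for all $\sigma$.

The case $j=0$ is the exact count above. Suppose that the statement holds for some $j<r-h$, and put
$$A_\sigma=e_j^{-1}(X_{h+j+1,\sigma}).$$
By assumption 2 and the injectivity of $e_j$,
$$|A_\sigma|\le2T_j+1<4T=M_0.$$
Apply Proposition 11 with $d=r-j$ and $M=2T_j+1$. It gives a seed $s_{j+1}$ such that, for all $\sigma$,
$$|e_{j+1}^{-1}(X_{h+j+1,\sigma})|\le T_j+\Delta=T_{j+1}.$$
This completes the induction.

For $j=r-h$, the domain of $e_j$ is $\{0,1\}^{h+1}$, which can be listed and has $2T$ elements. At most $2T-1$ of them are mapped into $X_{r,\sigma}$. So $X_{r,\sigma}$ misses a point. ∎

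**Theorem 13 (Weak Long Choice).** *Let $Q(v_1,\ldots,v_i;x)$ be a PV function that maps a list and a string to a bit. Then $T^2_2$ proves: for every small $r$ there are distinct $v_1,\ldots,v_{r+1}\in\{0,1\}^{r+1}$ and bits $b_1,\ldots,b_r$ such that*
$$Q(v_1,\ldots,v_i;v_j)=b_i\qquad\text{whenever }1\le i<j\le r+1.$$

*Proof.* For a list $\pi=(v_1,b_1),\ldots,(v_j,b_j)$, let $Z_\pi$ be the set of $x\in\{0,1\}^{r+1}$ that differ from $v_1,\ldots,v_j$ and satisfy $Q(v_1,\ldots,v_i;x)=b_i$ for all $i\le j$. Call $\pi$ a *path* if each $v_i$ belongs to $Z_{\pi'}$, where $\pi'$ consists of the first $i-1$ pairs.

Let $\sigma$ range over lists of $r$ pairs, written with $\ell=r(r+2)$ bits. Put $X_{i,\sigma}=Z_\pi$ if the first $r-i$ pairs of $\sigma$ form a path $\pi$, and $X_{i,\sigma}=\emptyset$ otherwise. This family is defined by a PV formula.

Suppose that the theorem fails. Then every $X_{0,\sigma}$ is empty, since any member could serve as $v_{r+1}$. Assumption 2 of Theorem 12 is trivial when $X_{i+1,\sigma}$ is empty. Otherwise $X_{i+1,\sigma}=Z_\pi$ for a path $\pi$, and we take any $v\in Z_\pi$. Both $\pi,(v,0)$ and $\pi,(v,1)$ are paths, and
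$$Z_\pi=Z_{\pi,(v,0)}\cup Z_{\pi,(v,1)}\cup\{v\}.$$
So both assumptions hold. But $X_{r,\sigma}$ is the whole cube, which contradicts Theorem 12. ∎

**Theorem 14 (Ramsey's Theorem at the Second Level).** *$T^2_2$ proves the following. Let $k\ge2$ and $2^c\ge2$ be small, and put $r=c\,(2^c(k-2)+1)$. Every PV colouring $\chi$ of the unordered pairs from $\{0,1\}^{r+1}$ with $2^c$ colours has a homogeneous set of size $k$. In particular, every graph on $4^{k-1}$ vertices has a clique or an independent set of size $k$.*

*Proof.* Write colours as strings of $c$ bits, and define $\chi(v,v)$ arbitrarily. For $i=ac+t$ with $1\le t\le c$, let $Q(v_1,\ldots,v_i;x)$ be the $t$-th bit of $\chi(v_{ac+1},x)$. Apply Theorem 13.

Put $u_a=v_{ac+1}$ for $0\le a\le r/c$. Whenever $a<a'$, we have
$$\chi(u_a,u_{a'})=b_{ac+1}\ldots b_{ac+c},$$
and this colour depends only on $a$. There are $2^c(k-2)+1$ indices $a<r/c$. By counting in a list, $k-1$ of them have the same colour. The corresponding vertices, together with $u_{r/c}$, form a homogeneous set of size $k$.

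For $c=1$ we have $r+1=2k-2$, which gives $4^{k-1}$ vertices. ∎

**Corollary 15.** *The least $i$ such that $T^i_2(\alpha)$ proves RAM is $2$. The formulas $\mathrm{RAM}_n$ have $\mathrm{Res}(\log)$ refutations of size $2^{(\log n)^{O(1)}}$, and the search problem RAMSEY reduces to CPLS.*

*Proof.* For $k=\lfloor\frac12\log n\rfloor\ge2$, apply Theorem 14 to the first $4^{k-1}$ vertices. Smaller $k$ is trivial. Unprovability in $T^1_2(\alpha)$ is due to Chiari and Krajíček [6]. The clauses of $\mathrm{RAM}_n$ have width $O(\log^2n)$, so the other two statements follow from (C). ∎

Together with Theorem 14, this proves the Main Theorem.

**Concluding remarks.** Theorem 13 produces one element fewer than the full Long Choice principle. That element matters: the full principle is hard for PPP [22], and relative to an oracle PPP is not contained in the search problems of any $T^i_2$ (see [12]).

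We have not shown that all of APPROX reduces to CPLS. The proof of Proposition 4 needs every code to have a value that an NP witness certifies. A general $\mathrm{P}^{\mathrm{NP}}$ decoder offers no such witness, and when both players backtrack the minimum principle returns only the old bound. Ramsey's theorem escapes because its proof can be arranged so that one of the two never does.
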